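\documentclass[12pt]{article}
\usepackage[top=2.5cm,bottom=2.5cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\title{On the Alon-Boppana Theorem for uniform hypergraphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of the Li--Mohar extension of the Alon-Boppana Theorem to regular uniform hypergraphs. It uses one nonnegative test vector, obtained by counting non-backtracking walks, and two applications of H\"older's inequality. The same vector gives the companion bounds for the first eigenvalue and for the higher multilinear values.
\end{abstract}

\section{Introduction}

A \emph{$t$-uniform hypergraph} $H=(V,E)$, where $t\ge2$, consists of a finite or countable set $V$ of \emph{vertices} and a family $E$ of $t$-element subsets of $V$, called \emph{edges}. We call $H$ \emph{$k$-regular} if each vertex lies in exactly $k$ edges. Two vertices are \emph{adjacent} if some edge contains both. \emph{Distance} refers to this adjacency relation and is infinite between different components. No hypergraph below is required to be connected or linear.

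The Alon-Boppana Theorem (see Nilli~\cite{Nilli}) says that the second eigenvalue of a $k$-regular graph on $n$ vertices is at least $2\sqrt{k-1}-o_n(1)$. The constant is the spectral radius of the infinite $k$-regular tree. For hypergraphs, Feng and Li~\cite{FengLi} proved an analogue for an adjacency matrix, whereas Friedman and Wigderson~\cite{FW} defined a second eigenvalue by means of a multilinear form. Friedman~\cite{Friedman91} computed the norm of the adjacency form of the infinite $k$-regular $t$-uniform hypertree on $L^t$. In the normalization of Section~\ref{sect:eig}, it equals
\[
  \varrho=\frac{t}{t-1}\bigl((t-1)(k-1)\bigr)^{1/t}.
\]
Li and Mohar showed that this number bounds from below the $L^t$ version $\lambda_2$ of the Friedman--Wigderson eigenvalue.

\begin{theorem}[Li and Mohar {\cite[Theorem 3.5]{LM}}]\label{thm:LM}
If $H$ is a $k$-regular $t$-uniform hypergraph with $n$ vertices, then
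\[
  \lambda_2(H)\ge\varrho-o_n(1),
\]
where the error term depends only on $t,k,n$ and tends to $0$ as $n\to\infty$.
\end{theorem}

Their proof takes a specially chosen function of the distance from a vertex, shows that it is monotone, and verifies an eigenvalue inequality at every vertex. The function is then truncated, and the boundary loss is controlled by the Stolz-Ces\`aro theorem. Finally, several distant copies are combined with roots of unity to obtain a vector with sum zero. R\"aty and Tomon~\cite{RT} later proved, by a random half-space argument, that $\lambda_2(H)\ge c(t)\sqrt{k}$ for $t\ge3$ and $k\le n^{2/3}$. This is stronger when $k$ is large in terms of $t$. However, the constant $c(t)>0$ is unspecified, so it does not give Theorem~\ref{thm:LM} for all $t$ and $k$.

The proof in this paper needs none of these steps and rests on two observations. First, if a vector is built from non-backtracking walks instead of distances, then its norm is known exactly, and H\"older's inequality bounds the contribution of each edge, whatever cycles $H$ may have. Second, the vector need not have sum zero: its support has bounded size, so the all-ones form is negligible on it. The complete proof consists of Lemma~\ref{lem:vector} and Theorem~\ref{thm:second}. The lemma also yields the other two lower bounds of~\cite{LM} (Theorems~\ref{thm:first} and~\ref{thm:serre}). A change of weights gives the error term $O(1/\log^2 n)$ (Theorem~\ref{thm:cos}).

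The ingredients have precedents in the quadratic case. Geometrically decreasing test functions appear in~\cite{Nilli}. Test functions built from non-backtracking walks in graphs were used by Chung~\cite{Chung} and by Jiang~\cite{Jiang}, whose argument is the closest to ours and from whom we take the sine weights of Theorem~\ref{thm:cos}. To pass from the tree of walks to the graph, Jiang counts closed walks, using a comparison essentially due to Mohar~\cite{Mohar}; see also Friedman~\cite{Friedman93}. We instead take the $L^t$ norm over all walks that end at a given vertex. This is the $L^t$ analogue of the \emph{push down} of a function along a Riemannian covering~\cite[Section 4]{BMP}. The small-support estimate is a standard use of H\"older's inequality. Our contribution is to combine these ideas for the multilinear form; none of the cited results is used in the proofs.

\section{Eigenvalues of hypergraphs}\label{sect:eig}

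We follow the normalization of~\cite{LM}. For $x\in\mathbb{C}^V$, put $\|x\|_t=(\sum_v|x_v|^t)^{1/t}$, and for $e\in E$ put $x^e=\prod_{v\in e}x_v$. The \emph{support} of $x$ is the set of its nonzero coordinates. The norm $\|\phi\|$ of a $t$-linear form $\phi$ on $\mathbb{C}^V$ is the supremum of $|\phi(x_1,\dots,x_t)|$ over all vectors with $\|x_1\|_t=\dots=\|x_t\|_t=1$.

\begin{defn}
Let $H$ be a $t$-uniform hypergraph with $n$ vertices. Let $\tau_H$ be the $t$-linear form whose value on the standard basis vectors indexed by $v_1,\dots,v_t$ is $1/(t-1)!$ if $\{v_1,\dots,v_t\}\in E$, and $0$ otherwise. Let $J$ be the $t$-linear form with value $1$ on every $t$-tuple of standard basis vectors. The \emph{first} and \emph{second eigenvalue} of $H$ are
\[
  \rho(H)=\|\tau_H\|\qquad\text{and}\qquad
  \lambda_2(H)=\Bigl\|\tau_H-\frac{t|E|}{n^t}J\Bigr\|.
\]
For infinite $H$, we let $\rho(H)$ be the supremum of $\rho$ over its finite induced subhypergraphs.
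\end{defn}

We evaluate these forms only on the diagonal, where
\[
  \tau_H(x,\dots,x)=t\sum_{e\in E}x^e
  \qquad\text{and}\qquad
  J(x,\dots,x)=\Bigl(\sum_{v\in V}x_v\Bigr)^t.
\]
If $H$ is $k$-regular with $n$ vertices, then $t|E|=kn$. Hence every nonzero vector $x\ge0$ satisfies
\begin{equation}\label{eq:test}
  \lambda_2(H)\ge\frac{1}{\|x\|_t^t}
  \biggl(t\sum_{e\in E}x^e-\frac{k}{n^{t-1}}\Bigl(\sum_{v\in V}x_v\Bigr)^t\biggr).
\end{equation}

The only other tool is H\"older's inequality: for a finite array of numbers $a_{ij}\ge0$ with $t$ rows,
\[
  \prod_{i=1}^t\Bigl(\sum_j a_{ij}\Bigr)^{1/t}\ge\sum_j\prod_{i=1}^t a_{ij}^{1/t}.
\]

\section{Main results}\label{sect:main}

For $k=1$ we have $\varrho=0$ and Theorem~\ref{thm:LM} is trivial, so let $k\ge2$. Throughout, $H$ is $k$-regular and $t$-uniform, $r$ is a positive integer, and
\[
  q=(t-1)(k-1),\qquad m_r=1+q+\dots+q^r.
\]
Note that $\varrho=t(k-1)\,q^{-(t-1)/t}$. We begin with the test vector.

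\begin{lemma}\label{lem:vector}
For every vertex $o$ of $H$ there is a vector $x\ge0$, supported on at most $m_r$ vertices, all within distance $r$ of $o$, such that
\[
  \|x\|_t^t=r+1\qquad\text{and}\qquad t\sum_{e\in E}x^e\ge\varrho\,r.
\]
\end{lemma}

\begin{proof}
Fix an edge $e_0$ containing $v_0=o$. By a \emph{walk of length $i\ge0$} we mean a sequence $w=(e_0,v_0,e_1,v_1,\dots,e_i,v_i)$ in which, for $1\le j\le i$, the edge $e_j\ne e_{j-1}$ contains $v_{j-1}$, and $v_j\in e_j\setminus\{v_{j-1}\}$. Each step offers $k-1$ edges and then $t-1$ vertices, so there are $q^i$ walks of length $i$. Give each of them the weight $p(w)=q^{-i}$, so that every length has total weight $1$. Define $x\ge0$ by
\[
  x_v^t=\text{the total weight of the walks of length at most $r$ that end at $v$}.
\]
Then $\|x\|_t^t=r+1$, and the support of $x$ is as stated.

For an edge $e$, let $W_e$ be the set of walks of length less than $r$ whose last vertex lies in $e$ and whose last edge is not $e$. For $w\in W_e$ and $v\in e$, let $w_v=w$ if $w$ ends at $v$, and let $w_v=(w,e,v)$ otherwise. Thus $w_v$ is a walk of length at most $r$ ending at $v$. It determines $w$: delete the last step if its edge is $e$. Therefore $x_v^t\ge\sum_{w\in W_e}p(w_v)$. Of the $t$ walks $w_v$ with $v\in e$, one has weight $p(w)$ and the others have weight $p(w)/q$. By H\"older's inequality,
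\begin{equation}\label{eq:edge}
  x^e\ge\sum_{w\in W_e}\prod_{v\in e}p(w_v)^{1/t}
  =q^{-(t-1)/t}\sum_{w\in W_e}p(w).
\end{equation}
The walks of length less than $r$ have total weight $r$, and each lies in exactly $k-1$ of the sets $W_e$. Summing \eqref{eq:edge} over $e$ gives $t\sum_e x^e\ge t(k-1)q^{-(t-1)/t}r=\varrho\,r$.
\end{proof}

The bound on the first eigenvalue \cite[Theorem 3.3]{LM} follows at once.

\begin{theorem}\label{thm:first}
Whether $H$ is finite or infinite, $\rho(H)\ge\varrho$.
\end{theorem}

\begin{proof}
The finitely supported vector of Lemma~\ref{lem:vector} shows that $\rho(H)\ge\varrho\,r/(r+1)$ for every $r$.
\end{proof}

Next comes Theorem~\ref{thm:LM}, in an explicit form.

\begin{theorem}\label{thm:second}
If $H$ has $n$ vertices, then for every $r\ge1$,
\[
  \lambda_2(H)\ge\varrho-\frac{\varrho}{r+1}-k\Bigl(\frac{m_r}{n}\Bigr)^{t-1}.
\]
In particular, $\lambda_2(H)\ge\varrho-o_n(1)$.
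\end{theorem}

\begin{proof}
The vector $x$ of Lemma~\ref{lem:vector} has at most $m_r$ nonzero coordinates, so H\"older's inequality gives $(\sum_v x_v)^t\le m_r^{t-1}\|x\|_t^t$. Substituting $x$ into \eqref{eq:test} proves the bound. Given $\varepsilon>0$, fix $r$ with $\varrho/(r+1)<\varepsilon/2$. Since $m_r$ depends only on $t,k,r$, the last term is also less than $\varepsilon/2$ for all large $n$.
\end{proof}

This completes the proof of Theorem~\ref{thm:LM}. The test vector is real and no absolute value was taken in \eqref{eq:test}. So the bound also holds for the one-sided eigenvalue of~\cite{RT}, which is the maximum of the right-hand side of \eqref{eq:test} over real $x\ne0$. For $t=2$, we recover the Alon-Boppana Theorem for the second largest eigenvalue of the adjacency matrix.

Li and Mohar also gave a counterpart of Serre's theorem~\cite{Serre} on the number of large eigenvalues \cite[Theorem 3.6]{LM}. To state it, let $\mathcal A$ be the map given by $(\mathcal Ax)_v=\sum_{e\ni v}\prod_{u\in e\setminus\{v\}}x_u$, and let $\mathcal A^a$ be its $a$th iterate. Vectors $x,y$ are \emph{strongly orthogonal} if $\mathcal A^ax$ is orthogonal to $\mathcal A^by$ whenever $0\le a,b\le t$. The \emph{$j$th multilinear value} $\mu_j(H)$ is the supremum of $\min_x\tau_H(x,\dots,x)$ over all families of $j$ pairwise strongly orthogonal vectors $x$ with $\|x\|_t=1$. Nonnegative vectors will suffice for the lower bound.

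\begin{theorem}\label{thm:serre}
If $H$ has $n$ vertices and $1\le j\le n\,(kt)^{-2(r+t)}$, then $\mu_j(H)\ge\varrho-\varrho/(r+1)$.
\end{theorem}

\begin{proof}
A ball of radius $2(r+t)$ has at most $(kt)^{2(r+t)}$ vertices. Hence we can greedily choose $j$ vertices at pairwise distances greater than $2(r+t)$. Apply Lemma~\ref{lem:vector} at each of them and normalize. An application of $\mathcal A$ extends a support by distance at most $1$, so the first $t$ iterates of these vectors remain supported in pairwise disjoint balls of radius $r+t$. The vectors are thus strongly orthogonal.
\end{proof}

Finally, the loss $\varrho/(r+1)$ comes from giving every length the same total weight, and it can be reduced.

\begin{theorem}\label{thm:cos}
If $H$ has $n$ vertices, then for every $r\ge1$,
\[
  \lambda_2(H)\ge\varrho\cos\frac{\pi}{r+2}-k\Bigl(\frac{m_r}{n}\Bigr)^{t-1}.
\]
In particular, $\lambda_2(H)\ge\varrho-O(1/\log^2n)$ for fixed $t$ and $k$.
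\end{theorem}

\begin{proof}
Let $s_i=\sin\frac{(i+1)\pi}{r+2}$. In the proof of Lemma~\ref{lem:vector}, give the walks of length $i\le r$ the weight $s_i^2q^{-i}$. Then $\|x\|_t^t=\sum_{i=0}^r s_i^2$, and summing the inequality in \eqref{eq:edge} gives
\[
  t\sum_{e\in E}x^e\ge\varrho\sum_{i=0}^{r-1}s_i^{2/t}s_{i+1}^{2-2/t}.
\]
Since $s_i=s_{r-i}$, the last sum does not change when its two exponents are exchanged. Averaging the two forms and using the AM-GM inequality, we see that it is at least
\[
  \sum_{i=0}^{r-1}s_is_{i+1}=\cos\frac{\pi}{r+2}\,\sum_{i=0}^r s_i^2.
\]
This identity follows from $s_{i-1}+s_{i+1}=2s_i\cos\frac{\pi}{r+2}$ and $s_{-1}=s_{r+1}=0$. The all-ones term is bounded as in Theorem~\ref{thm:second}. For the last assertion, take $r=\lfloor\frac12\log_{q+1}n\rfloor$, so that $m_r\le(q+1)^r\le\sqrt n$.
\end{proof}

\end{document}
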